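\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[text={155mm,218mm},centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\bs}{\mathbin{\natural}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Int}{Int}

\title{Equivariantly exotic disks and unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the $4$-ball be rotated by 180 degrees about a plane. We construct strongly invertible knots bounding arbitrarily many invariant disks which are smoothly isotopic and topologically equivariantly isotopic, but not smoothly equivariantly isotopic. More generally, the slice disks of any knot, up to local knotting, can be recovered from the equivariant isotopy classes inside a single smooth isotopy class. The construction also applies to closed surfaces. If there is a smoothly knotted $2$-sphere with knot group $\Z$, as has recently been announced, then in every genus the $4$-sphere contains a smoothly unknotted invariant surface which is equivariantly standard topologically but not smoothly. The proofs use a Borromean satellite operation near the axis of symmetry.
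\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\tau$ be the linear involution of $S^3$, $B^4$ or $S^4$ whose fixed set has codimension two. A surface is \emph{equivariant} if $\tau$ preserves it, and an \emph{equivariant isotopy} is an ambient isotopy commuting with $\tau$. Throughout, isotopies fix the boundary.

Borodzik, Dai, Mallick and Stoffregen \cite{BDMS2} recently gave movie moves for equivariant isotopy, parallel to those of Carter and Saito \cite{CS}. Their purpose is to make equivariant Khovanov homology \cite{BDMS1} into a tool for telling equivariant surfaces apart. Of course, two such surfaces may differ for a reason that has nothing to do with the symmetry, or for a reason that has nothing to do with the smooth structure. The case that belongs properly to smooth equivariant topology is the remaining one.

\begin{defn}\label{def:exotic}
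Two smooth equivariant surfaces form an \emph{equivariantly exotic pair} if:
\begin{enumerate}[label=(E-\arabic*)]
\item they are smoothly isotopic;\label{E1}
\item they are topologically equivariantly isotopic;\label{E2}
\item they are not smoothly equivariantly isotopic.\label{E3}
\end{enumerate}
\end{defn}

Symmetry has often been used to find exotic slice disks \cite{DMS,DMT,HS,Sano}. In that setting one compares a disk $\Delta$ with $\tau\Delta$, and neither disk is equivariant. Closer to our subject, Gabbard \cite{Gabbard} found equivariant $2$-spheres in $S^4$ which are unknotted but bound no invariant ball. These address \ref{E1} and \ref{E3}, but not \ref{E2}. The aim of this paper is to show that all three conditions can hold at once, already in genus zero.

\subsection{Main results}
Our first result concerns the $4$-ball.

\begin{thm}\label{thm:intro1}
For every $n$, there is a strongly invertible knot bounding $n$ smooth equivariant disks in $B^4$, any two of which form an equivariantly exotic pair. The same knot bounds $n$ such surfaces of every genus $g\ge 0$.
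\end{thm}

The surfaces of genus $g$ are obtained from the disks by adding $g$ trivial handles along the fixed set, all on the same side; see Section~\ref{sub:standard}. Thus no number of these stabilizations makes the disks equivariantly isotopic. By contrast, exotic pairs of ordinary surfaces with cyclic knot group become isotopic after enough trivial stabilizations \cite{BS}. In the language of \cite{BDMS2}, Theorem~\ref{thm:intro1} gives equivariant movies which are related by Carter--Saito moves and describe the same topological equivariant cobordism, but are not related by equivariant movie moves.

Theorem~\ref{thm:intro1} is a consequence of a general statement. Say that two slice disks $\Delta,\Delta'$ for the same knot \emph{agree up to local knotting}, and write $\Delta\approx\Delta'$, if $\Delta\cs S$ and $\Delta'\cs S'$ are smoothly isotopic for some $2$-knots $S$ and $S'$.

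\begin{thm}\label{thm:intro2}
For every slice knot $J$, there is a strongly invertible knot $K_J$ with the following property. For each $g\ge0$, one can assign to every slice disk $\Delta$ for $J$ an equivariant surface $\Sigma_g(\Delta)\subset B^4$ of genus $g$ with boundary $K_J$, so that:
\begin{enumerate}[label=(\alph*)]
\item $\Sigma_g(\Delta)$ and $\Sigma_g(\Delta')$ are smoothly isotopic for all $\Delta$ and $\Delta'$;
\item if $\Delta$ and $\Delta'$ are topologically isotopic, then $\Sigma_g(\Delta)$ and $\Sigma_g(\Delta')$ are topologically equivariantly isotopic;
\item if $\Sigma_g(\Delta)$ and $\Sigma_g(\Delta')$ are smoothly equivariantly isotopic, then $\Delta\approx\Delta'$.
\end{enumerate}
\end{thm}

No symmetry of $J$ or $\Delta$ is assumed.

Finally, we turn to closed surfaces. Let $U_g\subset S^4$ be the standard equivariant surface of genus $g$ with $g+1$ fixed circles; it lies in an equatorial $3$-sphere. The equivariant version of the smooth unknotting conjecture asserts that a smooth surface which is topologically equivariantly isotopic to $U_g$ is smoothly so. One might expect this to hold at least for surfaces already known to be smoothly unknotted. We show that this special case implies the ordinary unknotting conjecture for $2$-spheres.

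\begin{thm}\label{thm:intro3}
Suppose $S\subset S^4$ is a smoothly knotted $2$-sphere with $\pi_1(S^4\setminus S)\cong\Z$.
\begin{enumerate}[label=(\alph*)]
\item For every $g\ge0$, there is a surface in $S^4$ forming an equivariantly exotic pair with $U_g$.
\item If no positive multiple $S\cs\cdots\cs S$ is smoothly unknotted, then there is an infinite family of equivariant spheres, containing $U_0$, any two of which form an equivariantly exotic pair.
\end{enumerate}
\end{thm}

A sphere $S$ as in the hypothesis has been announced in \cite{OpenAI}. Granting that result, the equivariant unknotting conjecture fails for smoothly unknotted surfaces of every genus.

\begin{remark}
We have not verified \cite{OpenAI}, and we do not know whether its sphere satisfies the extra hypothesis of part (b). None of our proofs uses it, and Theorems~\ref{thm:intro1} and~\ref{thm:intro2} are unconditional. We do not treat surfaces with isolated fixed points. Nor do we decide whether the cobordism maps of \cite{BDMS1} distinguish our examples; our obstruction is ordinary Khovanov homology, applied to an auxiliary disk.
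\end{remark}

\subsection{Main methods}
There are two ingredients, one for constructing isotopies and one for obstructing them.

\subsubsection{Borromean satellites}
Near a point where an equivariant surface meets the fixed set, we place two disjoint spiral boxes exchanged by $\tau$. In each box we tie the strands of the surface into a copy of $\Delta$. The surface can be pulled out of either box when the other is absent. This lets us replace $\Delta$ by $\Delta'$ in one box at a time, which gives \ref{E1} by an isotopy that breaks the symmetry. A topological isotopy from $\Delta$ to $\Delta'$, on the other hand, can be performed in both boxes at once, which gives \ref{E2}.

The idea of hiding an exotic disk in a Brunnian pattern and recovering it from an associated surface is due to Hayden, Kjuchukova, Krishna, Miller, Powell and Sunukjian \cite{HKKMPS}, who used Bing doubles and branched covers. See also \cite{Brunnian} for exotic Brunnian links in $S^4$. In those works the exotic behavior disappears when a component is deleted. Here it must disappear when the symmetry is forgotten.

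\subsubsection{Arnold surfaces}
To recover $\Delta$, we glue one half of the equivariant surface to a part of the fixed set. This imitates the Arnold surface of a real plane curve \cite{Arnold}, and the knots obtained from a strongly invertible knot and a half-axis \cite{BI,Sakuma}. One half of our surface passes through each box exactly once, so the result is $\Delta\bs\Delta$. For the infinite family, we use longer spirals and make a similar construction in the cyclic covers branched over the fixed set.

\subsection{Structure of the article}
Section~\ref{sec:classical} collects the non-equivariant facts about satellites of surfaces that we need. In Section~\ref{sec:equivariant}, we define the equivariant satellite operation and construct the two kinds of isotopy. In Section~\ref{sec:arnold}, we compute the Arnold surfaces of the satellites. The three theorems are proved in Section~\ref{sec:proofs}.

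\section{Classical satellites of surfaces}\label{sec:classical}

There is no group action in this section. We write $I=[0,1]$ and use $\simeq$ for smooth isotopy. Corners are rounded without comment. A $2$-knot is a smooth oriented $2$-sphere in $S^4$, and $S^r$ denotes $S$ with the opposite orientation.

\subsection{Boxes and thick concordances}
Fix closed rectangles $Q'\subset\Int Q$ and a point $q_0\in\Int Q'$. Set
\[
Z=Q\times[-1,1]\quad\text{and}\quad Z'=Q'\times[-1,1].
\]
The \emph{rim} of $Z$ is the solid torus $(Q\setminus\Int Q')\times[-1,1]$. A \emph{strand} is an oriented segment $\{q\}\times[-1,1]$ with $q\in\Int Q'$. A \emph{box} in an oriented $3$-manifold $Y$ is an orientation-preserving embedding of $Z$ in $\Int Y$.

\begin{defn}
A \emph{thick concordance} is a smooth embedding $f\colon Z'\times I\to Z\times I$ such that:
\begin{itemize}
\item $f$ is the inclusion near $Z'\times\{0\}$ and near $Q'\times\{\pm1\}\times I$;
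\item $f(p,t)=(e(p),t)$ for $t$ near $1$, where $e\colon Z'\to Z$ is an embedding called the \emph{end} of $f$;
\item the preimage of $\partial(Z\times I)$ is $(Z'\times\partial I)\cup(Q'\times\{\pm1\}\times I)$.
\end{itemize}
The \emph{core} of $f$ is the disk $f(\{q_0\}\times[-1,1]\times I)$ in the $4$-ball $Z\times I$. We say that $f$ is \emph{closed} if its end is the inclusion.
\end{defn}

Given a knot $J\subset\partial B^4$, identify $B^4$ with $Z\times I$ so that, outside of $Z\times\{1\}$, the knot $J$ coincides with the boundary of the trivial disk $\{q_0\}\times[-1,1]\times I$. We call this part of $J$ the \emph{standard arc}.

\begin{lemma}\label{lem:thicken}
Every slice disk $\Delta$ for $J$ is, up to isotopy, the core of a thick concordance $f_\Delta$ whose end depends only on $J$. For every $2$-knot $S$, there is a closed thick concordance $f_S$ whose core is the connected sum of the trivial disk with $S$.
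\end{lemma}
\begin{proof}
Arrange for all slice disks to agree, and to be products, near the boundary. Since $\Delta$ deformation retracts onto the standard arc, the product normal framing along this arc extends over $\Delta$. The resulting push-off of $J$ has linking number zero with $J$. Hence the framing along the rest of $J$ does not depend on $\Delta$, up to homotopy. A fixed framed tubular neighborhood near $J$ therefore extends over each $\Delta$, and this gives $f_\Delta$. For the second claim, let $J$ be the boundary of the trivial disk and take the product neighborhood near $J$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $f$ and $f'$ be thick concordances with the same end and topologically isotopic cores. Then there is an isotopy of homeomorphisms $h_s$ of $Z\times I$, fixing the boundary, with $h_0=\mathrm{id}$ and $h_1\circ f=f'$.
\end{lemma}
\begin{proof}
Let $h$ be a homeomorphism fixing the boundary and taking the core of $f$ to the core of $f'$. As $f$ and $f'$ agree near the boundary, we may shrink $h$ into the interior and assume that it is the identity near the boundary. The parameterizations of the second core by $h\circ f$ and by $f'$ differ by a homeomorphism of a $2$-disk which is the identity near its boundary. This is isotopic to the identity by the Alexander trick, and the isotopy extends to $Z\times I$ using a product neighborhood. So we may assume that $h\circ f=f'$ on the core.

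Now $h\circ f$ and $f'$ are two trivialized normal bundles of a locally flat disk, and they agree near its boundary. Normal bundles of locally flat submanifolds of a $4$-manifold are unique up to ambient isotopy, relative to a neighborhood of the boundary \cite[Section 9.3]{FQ}. After changing $h$, the two therefore differ by a map $(D^2,\partial D^2)\to(GL_2(\R),1)$. Since $\pi_2(GL_2(\R))=0$, a further isotopy gives $h\circ f=f'$. Finally, $h$ is isotopic to the identity by the Alexander trick in the $4$-ball $Z\times I$.
\end{proof}

\subsection{The satellite operation}
Let $Z\subset Y$ be a box, and let $O\subset Y$ be the complement of its rim. A thick concordance $f$ determines a smooth embedding
\[
\wh f\colon O\times I\to Y\times I,
\]
equal to $f$ inside $Z\times I$ and to the identity outside. Suppose that $Y\times I$ is embedded in a $4$-manifold $X$, and that a surface $\Sigma\subset X$ meets it in $\alpha\times I$, where $\alpha\subset O$ is a properly embedded arc. Suppose also that either $f$ is closed or $Y\times\{1\}\subset\partial X$.

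\begin{defn}
The \emph{satellite} $\Sigma(f)$ is obtained from $\Sigma$ by replacing $\alpha\times I$ with $\wh f(\alpha\times I)$. Given two disjoint boxes $Z_1,Z_2\subset Y$ whose rims miss $\alpha$, we write $\Sigma(f_1,f_2)$ for the result of using $f_i$ in $Z_i$.
\end{defn}

The boundary of $\Sigma(f)$ depends on $f$ only through its end. Since $f$ is a product near $t=0$ and $t=1$, we may squeeze its nontrivial part into any subinterval of $I$. This changes $\Sigma(f)$ by an isotopy inside $Z\times I$, so it may be done independently in disjoint boxes.

We say that $\alpha$ is \emph{removable} from $Z$ if it is isotopic in $O$, fixing its ends, to an arc disjoint from $Z$.

\begin{lemma}\label{lem:remove}
In the above situation:
\begin{enumerate}[label=(\alph*)]
\item If $\alpha$ is removable from $Z$, then $\Sigma(f)\simeq\Sigma(f')$ whenever $f$ and $f'$ have the same end.
\item Suppose $\Sigma$ is oriented and $\alpha$ is isotopic in $O$ to an arc meeting $Z$ in a single strand. Then $\Sigma(f_S)$ is isotopic to $\Sigma\cs S$ or to $\Sigma\cs S^r$, according to whether the strand is traversed forwards or backwards.
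\end{enumerate}
The isotopies are supported in $Y\times I$.
\end{lemma}
\begin{proof}
Let $\alpha_s\subset O$ be the given isotopy, with $\alpha_0=\alpha$. In case (b), put $f=f_S$ and let $f'$ be the inclusion. In both cases, choose $\varepsilon>0$ such that $f=f'$ for $t\notin(\varepsilon,1-\varepsilon)$. Choose a smooth function $\lambda\colon I\to I$ which vanishes near $\partial I$ and equals $1$ on $[\varepsilon,1-\varepsilon]$. The surfaces
\[
B_s=\{(p,t)\colon p\in\alpha_{s\lambda(t)}\}\subset O\times I
\]
form an isotopy rel boundary starting at $\alpha\times I$. Thus $\wh f(\alpha\times I)\simeq\wh f(B_1)$, and likewise for $f'$.

If $\alpha_1$ misses $Z$, then $\wh f$ and $\wh{f'}$ agree on $B_1$, which proves (a). If $\alpha_1$ meets $Z$ in one strand, then $\wh f(B_1)$ is $B_1$ with a trivial disk replaced by a parallel copy of the core of $f_S$. This is the connected sum of $B_1\simeq\alpha\times I$ with $S$ or $S^r$, which proves (b).
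\end{proof}

In the next lemma, the isotopy removing $\alpha$ from one box is allowed to pass through the rim of the other.

\begin{lemma}\label{lem:two}
Suppose that $\alpha$ is removable from $Z_1$ and, separately, from $Z_2$. If $f$ and $f'$ have the same end, then $\Sigma(f,f)\simeq\Sigma(f',f')$ by an isotopy supported in $Y\times I$.
\end{lemma}
\begin{proof}
Squeeze the concordance in $Z_1$ into the interval $(0,\frac12)$ and the one in $Z_2$ into $(\frac12,1)$. In $Y\times[0,\frac12]$, the surface is now a satellite of $\alpha\times[0,\frac12]$ formed with the box $Z_1$ alone. By Lemma~\ref{lem:remove}(a), we may replace $f$ with $f'$ there. In $Y\times[\frac12,1]$, the surface depends only on the end of the concordance in $Z_1$, and this has not changed. Hence $\Sigma(f,f)\simeq\Sigma(f',f)$. Exchanging the roles of the two boxes gives $\Sigma(f',f)\simeq\Sigma(f',f')$.
\end{proof}

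\subsection{Local knotting}
We close this section with two facts about the relation $\approx$. We write $\bs$ for boundary connected sum.

\begin{lemma}\label{lem:cancel}
For $i=1,2$, let $\Delta_i$ and $\Delta_i'$ be slice disks for $J_i$. If $\Delta_1\bs\Delta_2\approx\Delta_1'\bs\Delta_2'$, then $\Delta_1\approx\Delta_1'$.
\end{lemma}
\begin{proof}
The reflected disk $\overline{\Delta}_2$ gives a concordance from $J_2$ to the unknot, and hence one from $J_1\cs J_2$ to $J_1$. Attach to $B^4$ a collar containing this concordance. The two disks become
\[
\Delta_1\cs(\Delta_2\cup\overline{\Delta}_2)\quad\text{and}\quad\Delta_1'\cs(\Delta_2'\cup\overline{\Delta}_2).
\]
Any isotopy in $B^4$ extends over the collar by the identity, so the claim follows.
\end{proof}

\begin{thm}[see \cite{HS,SS}]\label{thm:HS}
There is a knot with slice disks $\Delta^0$ and $\Delta^1$ which are topologically isotopic but satisfy $\Delta^0\not\approx\Delta^1$.
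\end{thm}
\begin{proof}
Hayden and Sundberg \cite[Theorem 1.1]{HS} give two slice disks which are topologically isotopic rel boundary and whose maps on Khovanov homology are not equal up to sign. Sundberg and Swann \cite{SS} show that the map of a surface in $B^4$ is unchanged, up to sign, by connected sum with a $2$-knot. The two papers read cobordisms in opposite directions, but the two conventions are dual under mirroring.
\end{proof}

\section{Equivariant satellites}\label{sec:equivariant}

We now bring in the involution. From here on, $X$ is the unit ball $B^4\subset\R^4$ or the unit sphere $S^4\subset\R^5$. The first three coordinates are $(x,y,z)$. The involution $\tau$ changes the signs of $x$ and $z$ and fixes the other coordinates. Its fixed set is $F=X\cap\{x=z=0\}$.

\subsection{Standard surfaces}\label{sub:standard}
Let $U_0=X\cap\{y=z=0\}$. This is an equivariant disk or sphere. It lies in the $3$-ball or $3$-sphere $X\cap\{z=0\}$, on which $\tau$ acts as the reflection in $F$.

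In the interior of $X\cap\{z=0\}$, take a small $\tau$-invariant semicircle which has its ends on $U_0$, otherwise lies in $\{y<0\}$, and crosses $F$ once. Attach to $U_0$ a thin invariant tube along this semicircle, again inside $\{z=0\}$. We call this tube an \emph{axial handle}. Non-equivariantly it is a trivial handle, and it adds one small circle to the fixed set of the surface. Let $U_g$ be the result of attaching $g$ disjoint axial handles to $U_0$. The ambient manifold will always be clear from context.

We will modify $U_g$ in a chart disjoint from the handles. Let $(r,\theta)$ be polar coordinates on the $xz$-plane in $\R^3$. For $R>0$, set
\[
Y=\{r\le R,\ |y|\le2\},\qquad P=Y\cap\{y=0\},\qquad \ell=Y\cap\{y=z=0\}.
\]
The involution acts on $Y$ by $\theta\mapsto\theta+\pi$. After rescaling, a neighborhood of a short arc of $U_0\cap F$ is equivariantly identified with $Y\times I$. In this chart, $U_g$ is $\ell\times I$ and $F$ is $\{r=0\}\times I$, and the signs of $x$ and $y$ agree with those in $X$. If $X=B^4$, we take the arc to end on the boundary, so that $Y\times\{1\}\subset\partial B^4$. If $X=S^4$, we use only closed thick concordances.

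\subsection{Spiral boxes}\label{sub:spiral}
Fix $j\ge1$ and take $R=2j+3$. Regarding $\theta$ as a real parameter, let
\[
Z_j=\Bigl\{(r,\theta,y)\colon -\tfrac{\pi}{4}\le\theta\le(2j-1)\pi+\tfrac{\pi}{4},\quad |y|\le1,\quad \bigl|r-2-\tfrac{\theta}{\pi}\bigr|\le\tfrac14\Bigr\}.
\]
This is an embedded spiral in $Y$. It misses the axis. It also misses $\tau Z_j$, because over a given angle the central radii of $Z_j$ and $\tau Z_j$ differ by odd integers.

We make $Z_j$ into a box as follows. The rectangle $Q$ is parameterized by $(\theta,y)$, the strands are the radial segments oriented outwards, and $Q'$ is given by
\[
-\tfrac{\pi}{8}\le\theta\le(2j-1)\pi+\tfrac{\pi}{8},\qquad |y|\le\tfrac12.
\]
Composing with $\tau$ makes $\tau Z_j$ into a box as well. The arc $\ell$ misses both rims. It meets $Z_j$ in the $2j$ strands at $\theta=0,\pi,\dots,(2j-1)\pi$.

The box $Z_j$ meets the disk $P$ in a long thin rectangle. Its rim meets $P$ in two small pieces at the extremities of this rectangle, which we call the \emph{inner tip} and the \emph{outer tip}.

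\begin{lemma}\label{lem:planar}
Let $\alpha\subset P$ be a properly embedded arc missing the tips of $Z_j$. If $\alpha$ does not separate the tips, then it is removable from $Z_j$. If it does, then it is isotopic in the complement of the rim to an arc meeting $Z_j$ in one strand.
\end{lemma}
\begin{proof}
In the first case, $\alpha$ cuts off a half-disk of $P$ containing neither tip. Push $\alpha$ across this half-disk until it is close to $\partial P$. In the second case, regard the tips as punctures. Some arc joining the punctures crosses $\alpha$ exactly once. In a twice-punctured disk, all embedded arcs joining the two punctures are isotopic. Hence $\alpha$ may be isotoped, away from the tips, to cross the rectangle once.
\end{proof}

\begin{defn}
For a thick concordance $f$, let $\Sigma_{g,j}(f)$ be the satellite $U_g(f,f)$ formed with the boxes $Z_j$ and $\tau Z_j$.
\end{defn}

This is an equivariant surface of genus $g$, and it coincides with $U_g$ near $F$. When $X=B^4$, its boundary is a strongly invertible knot which depends only on $j$ and on the end of $f$.

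\begin{remark}
For $j=1$, the arc $\ell$ crosses $Z_1$ at $x=-3$ and $x=2$, and crosses $\tau Z_1$ at $x=-2$ and $x=3$. It therefore spells the commutator of the meridians of the two rims, as a component of the Borromean rings does.
\end{remark}

\subsection{Two isotopies}
The following gives conditions \ref{E1} and \ref{E2}.

\begin{thm}\label{thm:isotopies}
Let $f$ and $f'$ be thick concordances with the same end.
\begin{enumerate}[label=(\alph*)]
\item The surfaces $\Sigma_{g,j}(f)$ and $\Sigma_{g,j}(f')$ are smoothly isotopic.
\item If the cores of $f$ and $f'$ are topologically isotopic, then $\Sigma_{g,j}(f)$ and $\Sigma_{g,j}(f')$ are topologically equivariantly isotopic.
\end{enumerate}
\end{thm}
\begin{proof}
Both tips of $Z_j$ lie in $\{z<0\}$, and both tips of $\tau Z_j$ lie in $\{z>0\}$. By Lemma~\ref{lem:planar}, the arc $\ell$ is removable from each box separately. Part (a) now follows from Lemma~\ref{lem:two}.

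For (b), let $h_s$ be the isotopy from Lemma~\ref{lem:top}. Use $h_s$ on $Z_j\times I$, use $\tau h_s\tau$ on $\tau Z_j\times I$, and use the identity elsewhere. These two $4$-balls are disjoint and $h_s$ fixes the boundary, so this defines an equivariant isotopy of $X$. It carries one surface to the other.
\end{proof}

\section{Arnold surfaces}\label{sec:arnold}

We now describe the invariants that establish \ref{E3}.

\subsection{Gluing a half to a side}
Call a connected equivariant surface $\Sigma\subset X$ \emph{dividing} if $\Sigma\cap F$ is a $1$-manifold and $\Sigma\setminus F$ has two components, exchanged by $\tau$. The closure of either component is a \emph{half} of $\Sigma$. The curves $\Sigma\cap F$ cut the disk or sphere $F$ into regions, which admit a checkerboard coloring. The closure of the union of the regions of one color is a \emph{side} of $\Sigma$.

\begin{defn}
An \emph{Arnold surface} of $\Sigma$ is a union $\Sigma_+\cup E$, where $\Sigma_+$ is a half and $E$ is a side.
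\end{defn}

Along $\Sigma\cap F$, the tangent plane of $\Sigma$ contains a direction normal to $F$. Thus $\Sigma_+$ and $E$ meet in a corner, and rounding it gives a smooth, properly embedded surface in $X$.

\begin{lemma}\label{lem:invariance}
A smooth equivariant isotopy from $\Sigma$ to $\Sigma'$ carries each Arnold surface of $\Sigma$ to an Arnold surface of $\Sigma'$. If $\partial\Sigma$ is a strongly invertible knot, it carries it to the unique one with the same boundary.
\end{lemma}
\begin{proof}
An equivariant diffeomorphism preserves $F$, so it takes halves to halves and sides to sides. When the boundary is a strongly invertible knot, a half is determined by the arc of the knot that it contains, and a side by the arc of $\partial F$ that it contains.
\end{proof}

The surfaces $U_g$ and $\Sigma_{g,j}(f)$ are dividing. We choose the half coming from $U_g\cap\{x\ge0\}$. We choose the side consisting of $F\cap\{y\ge0\}$ together with the $g$ small disks cut out of $F$ by the axial handles. We call the resulting Arnold surface the \emph{preferred} one.

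\begin{lemma}\label{lem:compute}
Let $g\ge0$.
\begin{enumerate}[label=(\alph*)]
\item The preferred Arnold surface of $U_g$ is a trivial disk or an unknotted sphere. If $X=S^4$, every Arnold surface of $U_g$ which is a sphere is unknotted.
\item If $X=B^4$ and $\Delta$ is a slice disk for $J$, then the preferred Arnold surface of $\Sigma_{g,1}(f_\Delta)$ is $\Delta\bs\Delta$, under an identification of $B^4$ with $B^4\bs B^4$ that does not depend on $\Delta$.
\item If $X=S^4$ and $S$ is a $2$-knot, then the preferred Arnold surface of $\Sigma_{g,1}(f_S)$ is $S\cs S$. For $g=0$, all four Arnold surfaces are $S\cs S$, up to orientation.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g=0$, the first claim of (a) is clear. An axial handle removes a small disk from the preferred Arnold surface and replaces it with half of the tube, capped off by a small disk in $F$. This is an isotopy which pushes out a finger. For the second claim, all Arnold surfaces of $U_g$ lie in the $3$-sphere $\{z=0\}$, and a smooth $2$-sphere in $S^3$ bounds a ball.

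In the chart $Y\times I$, the preferred Arnold surface of $U_g$ is $\beta\times I$, where $\beta$ is the union of the nonnegative $x$-axis and the nonnegative $y$-axis. The boxes miss $F$. Hence the preferred Arnold surface of $\Sigma_{g,1}(f)$ is the satellite of that of $U_g$, formed with the same boxes and the same $f$. The arc $\beta$ meets $Z_1$ in the single strand at $x=2$, and meets $\tau Z_1$ in the single strand at $x=3$. Both strands point outwards, so $\beta$ traverses them in the same direction. The satellite operation therefore inserts two equally oriented copies of the core of $f$ into a trivial disk or an unknotted sphere. This proves (b) and the first claim of (c).

When $g=0$, the same argument applies to the other side, using the nonpositive $y$-axis. The remaining two Arnold surfaces are the images of these under the rotation $\tau$, which is isotopic to the identity of $S^4$.
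\end{proof}

\subsection{Cyclic covers}
Now let $X=S^4$ and let $\Sigma$ be a dividing sphere. For $k\ge2$, the $k$-fold cyclic cover of $S^4$ branched over $F$ is again $S^4$. The preimage of $\Sigma$ consists of $2k$ disks with a common boundary, arranged cyclically around the branch set.

\begin{defn}
Let $A_k(\Sigma)\subset S^4$ be the union of two consecutive disks, with the corner rounded by pushing it off the branch set into the sector between them.
\end{defn}

A lift of $\tau$ is a rotation permuting the $2k$ disks cyclically. Hence the unoriented isotopy class of $A_k(\Sigma)$ does not depend on the choice of disks. A smooth equivariant isotopy of $S^4$ preserves $S^4\setminus F$, and so lifts to a smooth isotopy of the unbranched cover, which contains $A_k(\Sigma)$. Thus this class is an invariant of smooth equivariant isotopy. The sphere $A_k(U_0)$ is unknotted, since rotating one of the two disks to the other sweeps out a ball.

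\begin{lemma}\label{lem:covers}
For any $2$-knot $S$, the sphere $A_k(\Sigma_{0,j}(f_S))$ is unknotted if $k$ divides $j$, and is isotopic to $S\cs S^r$ otherwise.
\end{lemma}
\begin{proof}
The preimage of the chart is $\wt Y\times I$, where $\wt Y$ is a solid cylinder with angular coordinate $\theta\in\R/2\pi k\Z$. Here $A_k(U_0)$ is $\alpha\times I$, where $\alpha$ is the arc in the disk $\{y=0\}$ which cuts off the sector $0<\theta<\pi$.

The boxes $Z_j$ and $\tau Z_j$ lift to $2k$ disjoint boxes $W_i$, indexed by $i\in\Z/2k\Z$. The box $W_i$ is given by the formula for $Z_j$, followed by rotation through $i\pi$. The sphere $A_k(\Sigma_{0,j}(f_S))$ is the satellite of $A_k(U_0)$ formed by using $f_S$ in every $W_i$. Since $f_S$ is closed, we may squeeze these $2k$ operations into disjoint subintervals of $I$ and treat them one at a time. The proof of Lemma~\ref{lem:planar} applies to each $W_i\subset\wt Y$.

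The inner tip of $W_i$ lies in the sector $(i-1)\pi<\theta<i\pi$. Its outer tip lies in the sector $(i+2j-1)\pi<\theta<(i+2j)\pi$. So the sector cut off by $\alpha$ contains the inner tip exactly when $i\equiv1$, and the outer tip exactly when $i\equiv1-2j$, modulo $2k$.

If $k$ divides $j$, these two conditions coincide. Then $\alpha$ separates the tips of no box, and every operation is trivial by Lemma~\ref{lem:remove}(a). Otherwise, $\alpha$ separates the tips of $W_1$ and of $W_{1-2j}$, and of no other box. One of these spirals starts inside the sector and the other finishes inside it, so their intersection numbers with $\alpha$ have opposite signs. By Lemmas~\ref{lem:planar} and~\ref{lem:remove}(b), one contributes a summand $S$ and the other a summand $S^r$.
\end{proof}

\section{Equivariantly exotic surfaces}\label{sec:proofs}

We now combine the isotopies of Section~\ref{sec:equivariant} with the invariants of Section~\ref{sec:arnold}.

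\subsection{Surfaces in the $4$-ball}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
Choose the thick concordances $f_\Delta$ as in Lemma~\ref{lem:thicken}, and set
\[
\Sigma_g(\Delta)=\Sigma_{g,1}(f_\Delta)\subset B^4.
\]
All of the $f_\Delta$ have the same end. Hence the boundary $K_J$ of this surface depends on neither $\Delta$ nor $g$. Parts (a) and (b) are Theorem~\ref{thm:isotopies}.

Suppose that $\Sigma_g(\Delta)$ and $\Sigma_g(\Delta')$ are smoothly equivariantly isotopic. Their preferred Arnold surfaces have the same boundary, and so are isotopic by Lemma~\ref{lem:invariance}. By Lemma~\ref{lem:compute}(b), this means that $\Delta\bs\Delta\simeq\Delta'\bs\Delta'$. Lemma~\ref{lem:cancel} gives $\Delta\approx\Delta'$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
Let $\Delta^0$ and $\Delta^1$ be as in Theorem~\ref{thm:HS}, and let $J$ be the connected sum of $n$ copies of their boundary. For $\epsilon\in\{0,1\}^n$, set
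\[
\Delta_\epsilon=\Delta^{\epsilon_1}\bs\cdots\bs\Delta^{\epsilon_n}.
\]
These are topologically isotopic slice disks for $J$. If $\Delta_\epsilon\approx\Delta_{\epsilon'}$, then Lemma~\ref{lem:cancel} gives $\Delta^{\epsilon_i}\approx\Delta^{\epsilon'_i}$ for every $i$, so that $\epsilon=\epsilon'$. By Theorem~\ref{thm:intro2}, for each $g\ge0$, any two of the $2^n$ surfaces $\Sigma_g(\Delta_\epsilon)$ form an equivariantly exotic pair with boundary $K_J$.
\end{proof}

\subsection{Closed surfaces}
In the closed case, the Arnold surface records $S\cs S$ rather than $S$. We cannot assume that a sum of nontrivial $2$-knots is nontrivial, so we need the following alternative.

\begin{lemma}\label{lem:alternative}
Let $S$ be a smoothly knotted $2$-knot with group $\Z$. Then either $S\cs S$ is smoothly knotted, or there is a smoothly knotted $2$-knot $T$ with group $\Z$ such that $T\cs T^r$ is smoothly unknotted.
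\end{lemma}
\begin{proof}
Suppose that $S\cs S$ is unknotted. If $S\cs S^r$ is unknotted, take $T=S$. Otherwise take $T=S\cs S^r$. This has group $\Z$, and $T\cs T^r\simeq(S\cs S)\cs(S\cs S)^r$ is unknotted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
By \cite[Theorem 1.2]{CP}, two slice disks for the same knot whose complements have fundamental group $\Z$ are topologically isotopic rel boundary. So for any $2$-knot $T$ with group $\Z$, the core of $f_T$ is topologically isotopic to the trivial disk. Apply Theorem~\ref{thm:isotopies} to $f_T$ and the inclusion. We find that every surface $\Sigma_{g,j}(f_T)\subset S^4$ is smoothly isotopic, and topologically equivariantly isotopic, to $U_g$.

We prove (a). By Lemmas~\ref{lem:invariance} and~\ref{lem:compute}(a), a surface having a knotted sphere among its Arnold surfaces is not smoothly equivariantly isotopic to $U_g$. If $S\cs S$ is knotted, then $\Sigma_{g,1}(f_S)$ is such a surface by Lemma~\ref{lem:compute}(c), and we are done.

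Otherwise, take $T$ from Lemma~\ref{lem:alternative}. Choose a small box in $Y\cap\{x>0\}$ which meets $\ell$ in one strand. Let $\Sigma$ be the satellite of $U_g$ formed by using $f_T$ in this box and in its image under $\tau$. Since $\tau$ reverses $\ell$, we have
\[
\Sigma\simeq U_g\cs T\cs T^r\simeq U_g.
\]
The proof of Theorem~\ref{thm:isotopies}(b) applies to this pair of boxes, so $\Sigma$ is topologically equivariantly isotopic to $U_g$. The preferred half of $\Sigma$ passes through only one of the boxes. Hence the preferred Arnold surface is the knotted sphere $T$, and (a) follows.

We now prove (b). It suffices to find infinitely many spheres of the form $\Sigma_{0,j}(f_T)$, where $T$ has group $\Z$, which lie in different smooth equivariant isotopy classes from each other and from $U_0$.

Suppose first that $S\cs S^r$ is knotted, and consider the spheres $\Sigma_{0,p}(f_S)$ for primes $p$. By Lemma~\ref{lem:covers}, for a prime $k$, the sphere $A_k(\Sigma_{0,p}(f_S))$ is unknotted exactly when $k=p$. Since $A_k(U_0)$ is unknotted for all $k$, these spheres have the required property.

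Suppose instead that $S\cs S^r$ is unknotted. Then $S$ is invertible in the monoid of $2$-knots, with inverse $S^r$, and by hypothesis it generates an infinite cyclic group. Write $mS$ for its multiples, so that $(mS)^r=(-m)S$. By Lemma~\ref{lem:compute}(c), every Arnold surface of $\Sigma_{0,1}(f_{mS})$ is $\pm2mS$. Every Arnold surface of $U_0$ is unknotted. By Lemma~\ref{lem:invariance}, the spheres $\Sigma_{0,1}(f_{mS})$ with $m\ge1$ have the required property.
\end{proof}

\end{document}
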